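\documentclass[aps,nofootinbib,amsmath,amssymb,preprint]{revtex4}

\begin{document}

\title{
Backreaction of the Blandford-Znajek Process to All Orders in the Magnetic Flux:
Master Equation, Spin Reversal and a Bound on the Extracted Energy
}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Blandford-Znajek process around a slowly rotating black hole
without assuming that the magnetic field is weak or that the evolution is adiabatic.
For the monopole and split-monopole magnetospheres with any subextremal flux,
we reduce the monopole and dipole parts of the coupled Einstein and force-free equations,
through second order in the spin, to one wave equation for the Komar angular momentum.
From it we derive an exact spin-down law, which consists of the Blandford-Znajek torque
and a memory term with a positive kernel.
We show that the spin tends to zero, but that it changes sign at a finite time for every nonzero flux
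if the initial magnetosphere carries no counter-rotating angular momentum.
The field lines on the horizon rotate at exactly half the horizon angular velocity at all times.
Nevertheless, for an initially untwisted magnetosphere, strictly less than half of the rotational energy reaches infinity.
The fraction is $1/2-13q/18+{\cal O}(q^2)$, where $q$ is the squared ratio of the monopole strength to the horizon radius.
The known perturbative backreaction is recovered for weak fields and short times.
\end{abstract}

\maketitle

\section{Introduction}

A rotating black hole threaded by a force-free magnetic field loses energy and angular momentum
through the Blandford-Znajek process~\cite{BZ}.
The extraction rates are usually computed on a fixed Kerr metric,
and the evolution of the black hole is then inferred by letting the Kerr parameters follow these rates.
In reality the field changes the metric, and the changing metric acts back on the field.
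To follow the spin-down to its end, and to know the error of the adiabatic picture,
one has to solve for both together.

Kimura, Harada, Naruko and Toma~\cite{KHNT} computed the monopole and dipole parts of the metric produced by the split-monopole solution,
through second order in the spin $\alpha=a/M$ and first order in a parameter $\beta$ proportional to the squared magnetic flux.
They found that the time dependence is that of a Kerr metric whose mass and angular momentum
decrease linearly in the advanced time $V$, and that the apparent horizon obeys the first law.
Since the magnetosphere is held fixed at that order, the result is limited to $\beta\ll1$ and $V\ll M/\beta$,
{\it i.e.,} to the stage in which only a small fraction of the spin has been lost.

Recently, Wang~\cite{Wang} constructed the self-gravitating split monopole at arbitrary flux and first order in the rotation,
and treated the extraction adiabatically.
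Ruffini and Sonnino~\cite{RS} integrated the resulting rates, assuming a quasi-stationary first law.
They found that the rotational work is shared equally between the outgoing power and the heating of the horizon,
and they left open how much energy arrives at infinity.
At finite flux, however, the spin-down time is comparable to the light-crossing time no matter how small the spin is,
so there is no separation of time scales to justify an adiabatic treatment.
Time-dependent force-free monopoles have been studied on fixed black hole metrics,
where the Alfv\'en waves propagate without scattering~\cite{BGJ,YZ,GJ}.

In this paper, we solve the time-dependent problem at the same order in the spin as Ref.~\cite{KHNT},
but to all orders in the flux and for all times.
We find that gravity gives the dipole Alfv\'en wave a potential barrier, and that the spin-down is a scattering process on this barrier.
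Our main results are the master equation~\eqref{master}, the exact spin-down law~\eqref{memory},
the reversal of the spin in Sec.~\ref{sec:reversal}, and the bounds~\eqref{etabound} on the energy received at infinity.
The reversal is absent in the adiabatic treatment.
We also obtain an error bound for that treatment which is uniform in time, Eq.~\eqref{adiabatic}.

The plan of the paper is the following.
In Sec.~\ref{sec:formulation}, we derive the master equation and the mass function.
In Sec.~\ref{sec:spin}, we solve the initial value problem and study the angular momentum of the black hole.
Sec.~\ref{sec:mechanics} treats the black hole mechanics and the extracted energy,
and Sec.~\ref{sec:summary} contains a summary and the limitations of the analysis.
Gaussian units with $c=G=1$ are used throughout.

\section{The Backreaction to All Orders in the Magnetic Flux}
\label{sec:formulation}

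\subsection{Perturbation scheme}

We consider the equations
\begin{align}
G_{\mu\nu}=8\pi T_{\mu\nu}=2F_{\mu\rho}F_\nu{}^\rho-\frac12 g_{\mu\nu}F_{\rho\sigma}F^{\rho\sigma},
\qquad dF=0,\qquad F\wedge F=0.
\label{system}
\end{align}
The electric current is defined by the divergence of $F$, and the Bianchi identity implies that the Lorentz force vanishes.
Thus, Eq.~\eqref{system} governs both the metric and the force-free magnetosphere.

The background is the magnetic Reissner-Nordstr\"om solution
\begin{align}
ds^2&=-fdV^2+2dVdr+r^2(d\theta^2+\sin^2\theta\, d\Phi^2),\qquad F=Q\sin\theta\, d\theta\wedge d\Phi,
\\
f&=1-\frac{2M}{r}+\frac{Q^2}{r^2}=\left(1-\frac{r_+}{r}\right)\left(1-\frac{qr_+}{r}\right),
\qquad q:=\frac{Q^2}{r_+^2},
\end{align}
with $r_+=M+\sqrt{M^2-Q^2}$ and surface gravity $\kappa=(1-q)/(2r_+)$.
We allow any $0<|Q|<M$, {\it i.e.,} any $0<q<1$.
The parameter of Ref.~\cite{KHNT} is $\beta=Q^2/(4\pi M^2)$.
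Our only expansion parameter is the dimensionless initial spin $\alpha$.

At ${\cal O}(\alpha)$, rotation is described by the axisymmetric odd-parity dipole perturbation
$2r^2\sin^2\theta\,W_adx^ad\Phi$ of the metric, where $x^a=(V,r)$.
Up to a gauge transformation, the vector potential that couples to it is $\cos\theta\,A_adx^a$.
Here $W_a$ and $A_a$ depend only on $x^a$.
The condition $F\wedge F=0$ requires $A_adx^a$ to be closed, and we write it as $-Qd\chi$.

At ${\cal O}(\alpha^2)$, products of these fields source the even-parity $\ell=0$ and $\ell=2$ modes.
An $\ell=0$ perturbation of $F$ consists of a constant shift of $Q$, which we absorb into $Q$,
and a radial electric field, which is excluded by $F\wedge F=0$.
Hence we can write
\begin{align}
ds^2&=\bar g_{ab}dx^adx^b+r^2\left[d\theta^2+\sin^2\theta\,(d\Phi+W)^2\right]+[\ell=2]+{\cal O}(\alpha^3),
\label{metric}
\\
F&=Q\sin\theta\,d\theta\wedge(d\Phi+d\chi)+[\ell=2]+{\cal O}(\alpha^3),
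\label{field}
\\
\bar g_{ab}dx^adx^b&=-e^{2\lambda}\left(1-\frac{2m}{r}+\frac{Q^2}{r^2}\right)dV^2+2e^\lambda dVdr,
\label{metric2}
\end{align}
where $W=W_adx^a$ and $\chi$ are ${\cal O}(\alpha)$, while $m(V,r)-M$, $\lambda(V,r)$ and the $\ell=2$ terms are ${\cal O}(\alpha^2)$.
As in Ref.~\cite{KHNT}, we do not construct the $\ell=2$ terms, because they drop out of every quantity considered below.

\subsection{${\cal O}(\alpha)$ corrections: the master equation}

The forms $H:=dW$ and $B:=d\chi-W$ are invariant under $\Phi\to\Phi+\zeta(V,r)$.
As shown in Appendix~\ref{app:einstein}, the only nontrivial Einstein equations at ${\cal O}(\alpha)$ are
\begin{align}
\bar\nabla^b(r^4H_{ab})=4Q^2B_a,
\label{proca}
\end{align}
where $\bar\nabla_a$ is the covariant derivative of $\bar g_{ab}$, which can be replaced by $-fdV^2+2dVdr$ at this order.
Since $H=-dB$, this is a two-dimensional Proca equation, and we can use the familiar duality between such a field and a scalar.

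We choose $\zeta$ so that $W=-\Omega(V,r)dV$.
The Komar angular momentum of the sphere at $(V,r)$ is then
\begin{align}
J(V,r)=-\frac{r^4}{6}\partial_r\Omega .
\label{komar}
\end{align}
Using $r^4H^{Vr}=6J$, Eq.~\eqref{proca} gives $4Q^2B^V=6\partial_rJ$ and $4Q^2B^r=-6\partial_VJ$.
Lowering the index, we have
\begin{align}
\partial_r\chi=\frac{3}{2Q^2}\partial_rJ,\qquad
\partial_V\chi+\Omega=-\frac{3}{2Q^2}(\partial_VJ+f\partial_rJ).
\label{Bcomp}
\end{align}
The first equation determines $\chi$ up to a function of $V$, which we remove by the remaining freedom $\zeta(V)$.
Then
\begin{align}
\chi=\frac{3J}{2Q^2},\qquad \Omega=-\frac{3}{2Q^2}(2\partial_VJ+f\partial_rJ),
\label{reconstruct}
\end{align}
and Eq.~\eqref{komar} becomes
\begin{align}
\partial_r(2\partial_VJ+f\partial_rJ)=\frac{4Q^2}{r^4}J.
\label{master}
\end{align}
These steps are reversible.
To summarize, the general solution at ${\cal O}(\alpha)$ is given by Eq.~\eqref{reconstruct},
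where $J$ is an arbitrary solution of the master equation~\eqref{master}.

With the tortoise coordinate $x$, defined by $dx=dr/f$, and $t=V-x$, Eq.~\eqref{master} reads
\begin{align}
(-\partial_t^2+\partial_x^2-U)J=0,\qquad U:=\frac{4Q^2f}{r^4}.
\end{align}
The potential is positive, decays exponentially for $x\to-\infty$ and as $x^{-4}$ for $x\to\infty$, and satisfies
\begin{align}
\int_x^\infty U\,dy=2\Gamma\,\frac{r_+^3}{r^3},\qquad
\int_{-\infty}^\infty U\,dy=2\Gamma,\qquad
\Gamma:=\frac{2Q^2}{3r_+^3}=\frac{2q}{3r_+}.
\label{Gamma}
\end{align}
In the rest of the paper, $\partial_x$ is taken at fixed $V$.

\subsection{${\cal O}(\alpha^2)$ corrections: the mass function}

The $\ell=0$ part of the Einstein equations at ${\cal O}(\alpha^2)$ is equivalent to (see Appendix~\ref{app:einstein})
\begin{align}
\partial_rm&=\frac{3J^2}{r^4}+\frac{3f}{4Q^2}(\partial_rJ)^2,
\label{mr}
\\
\partial_Vm&=\frac{3}{2Q^2}\,\partial_VJ\,(\partial_VJ+f\partial_rJ),
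\label{mV}
\\
\partial_r\lambda&=\frac{3}{2Q^2r}(\partial_rJ)^2 .
\label{lambda}
\end{align}
The integrability condition of Eqs.~\eqref{mr} and \eqref{mV} is Eq.~\eqref{master} multiplied by $\partial_VJ$.
Thus, $m$ and $\lambda$ follow from $J$ by quadratures, up to a constant in $m$ and a reparametrization of $V$.

\subsection{Remarks}

\subsubsection{The split monopole}

The pullback of Eq.~\eqref{field} to the equatorial plane vanishes.
This includes the $\ell=2$ term, whose potential is proportional to $\sin^2\theta\cos\theta\,d\Phi$.
We can therefore reverse the sign of $F$ in one hemisphere without violating $dF=0$ or changing $T_{\mu\nu}$.
As in Refs.~\cite{KHNT,Wang}, all results then apply to the split monopole with an ideal current sheet,
for which $2\pi Q$ is the flux through a hemisphere.

\subsubsection{Weak fields and short times}
\label{sec:weak}

On a bounded range of $V$ and $r$, Eq.~\eqref{master} is solved up to ${\cal O}(Q^4)$ by
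\begin{align}
J=J_0\left[1-\Gamma V+2\Gamma\int_{r_+}^r\left(1-\frac{r_+^3}{\bar r^3}\right)\frac{d\bar r}{f(\bar r)}\right],
\qquad J_0=\alpha M^2 .
\label{KHNTsol}
\end{align}
At leading order, Eq.~\eqref{reconstruct} gives $\Omega=2J_0/r^3$ and the angular velocity of the field lines $-\partial_V\chi=\alpha/(8M)$.
This is the Blandford-Znajek monopole, and $\partial_VJ=-\pi\alpha\beta M/3$ is the rate found in Ref.~\cite{KHNT}.

\section{Time Dependence of the Angular Momentum}
\label{sec:spin}

\subsection{The initial value problem}

We give data on the ingoing light cone $V=0$,
\begin{align}
J(0,r)=J_0+j(r),\qquad j(r_+)=0,
\label{data}
\end{align}
where $j$ is smooth on $r\ge r_+$ and $dj/dr$ is bounded.
The function $j$ is the angular momentum of the magnetosphere inside the radius $r$.
This class contains the steady outflow~\eqref{KHNTsol}.
We call the data with $j=0$ {\it untwisted}, since $\chi$ is then constant on the initial cone.

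We require that no Alfv\'en wave comes in from infinity, {\it i.e.,} $(2\partial_V+\partial_x)J\to0$ for $r\to\infty$ at fixed $V$.
By Eq.~\eqref{reconstruct}, this implies $\Omega\to0$, so our frame does not rotate at infinity.
The master equation becomes
\begin{align}
(2\partial_V+\partial_x)J=-\int_x^\infty U(y)J(V,y)\,dy .
\label{firstorder}
\end{align}
Regarding $j$ as a function of $x$ and integrating along the outgoing light rays, we obtain
\begin{align}
J(V,x)=J_0+j(x-V/2)-\frac12\int_0^Vd\tau\int_{x-\tau/2}^\infty U(y)J(V-\tau,y)\,dy .
\label{volterra}
\end{align}
By Eq.~\eqref{Gamma}, the $n$th term ($n\ge1$) of the iterative solution is bounded by a constant times $(\Gamma V)^n/n!$, uniformly in $x$.
The series therefore converges for all $V$ and $q$.
The same estimate shows that it is the only solution for which $\int U|J|dx$ is locally bounded in $V$.
It is regular at the horizon, because $Udx=4Q^2dr/r^4$ and the map $x\mapsto x-\tau/2$ are smooth in terms of $r$.

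\subsection{The spin-down law}

Let $J_{\rm H}(V):=J(V,r_+)$, and let a dot denote $d/dV$.
Since $\partial_xJ=f\partial_rJ$ vanishes at the horizon, Eq.~\eqref{firstorder} gives
\begin{align}
\dot J_{\rm H}=-\frac12\int_{-\infty}^\infty UJ\,dx .
\label{torque}
\end{align}
Hence $(2\partial_V+\partial_x)(J-J_{\rm H})=\int_{-\infty}^xUJ\,dy$. Integrating this along the outgoing rays, we find
\begin{align}
J=J_{\rm H}+\tilde\jmath+{\cal K}J,\qquad
({\cal K}J)(V,x):=\int_{-\infty}^xU(y)\,[k_{x-y}*J(\cdot,y)](V)\,dy .
\label{K}
\end{align}
Here $\tilde\jmath(V,x):=j(x-V/2)$, the convolution is $(u*v)(V):=\int_0^Vu(\tau)v(V-\tau)d\tau$, and
$k_z(\tau)$ equals $1/2$ for $0\le\tau<2z$ and vanishes otherwise.
As before, the series $J=\sum_{n\ge0}{\cal K}^n(J_{\rm H}+\tilde\jmath)$ converges.
Substituting it into Eq.~\eqref{torque}, we obtain a closed equation for the black hole,
\begin{align}
\dot J_{\rm H}(V)=-\Gamma J_{\rm H}(V)-\int_0^VN(\tau)J_{\rm H}(V-\tau)\,d\tau-S(V),
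\label{memory}
\end{align}
where $S:=\frac12\sum_{n\ge0}\int U{\cal K}^n\tilde\jmath\,dx$ and $N:=\sum_{n\ge1}N_n$, with
\begin{align}
N_n(\tau):=\frac12\int_{x_0<\cdots<x_n}(k_{x_1-x_0}*\cdots*k_{x_n-x_{n-1}})(\tau)\prod_{i=0}^nU(x_i)\,dx_i .
\label{Nn}
\end{align}
The first term in Eq.~\eqref{memory} is the Blandford-Znajek torque.
The second arises because angular momentum that has already left the black hole still drags the inertial frames at the horizon.
The third is the same effect for the initial magnetosphere.
By construction, $N\ge0$, and $S\ge0$ if $j\ge0$.
Both $N$ and $S$ are absolutely integrable on $[0,\infty)$ (see Appendix~\ref{app:kernel}).

We measure the strength of the memory by
\begin{align}
\epsilon:=\frac1\Gamma\int_0^\infty N\,d\tau,\qquad \epsilon_1:=\frac1\Gamma\int_0^\infty N_1\,d\tau .
\end{align}
Using $\int k_zd\tau=z$, Eq.~\eqref{Gamma} and the variable $\sigma=r_+/r$, we have
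\begin{align}
\epsilon_1=\frac{1}{2\Gamma}\int_{-\infty}^\infty dx\left(\int_{-\infty}^xU\right)\left(\int_x^\infty U\right)
=\frac{4q}{3}\int_0^1\frac{\sigma+\sigma^2+\sigma^3}{1-q\sigma}\,d\sigma .
\label{eps1}
\end{align}
Clearly $\epsilon\ge\epsilon_1$, and in Appendix~\ref{app:kernel} we show that $\epsilon\le\epsilon_1/(1-\epsilon_1)$ if $\epsilon_1<1$. Thus,
\begin{align}
\epsilon=\frac{13}{9}q+{\cal O}(q^2)\quad(q\to0),\qquad \epsilon\to\infty\quad(q\to1).
\label{epslimits}
\end{align}

Let $Z(V)$ be the solution of Eq.~\eqref{memory} with $S=0$ and $Z(0)=1$.
Then $J_{\rm H}=J_0Z$ for the untwisted data, and in general
\begin{align}
J_{\rm H}=J_0Z-Z*S .
\label{duhamel}
\end{align}

\subsection{The final state}
\label{sec:final}

We first consider the untwisted data. By Eq.~\eqref{mr}, the energy outside the horizon is
\begin{align}
E(V):=m(V,\infty)-m(V,r_+)=\frac{3}{4Q^2}\int_{-\infty}^\infty\left[(\partial_xJ)^2+UJ^2\right]dx .
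\label{energy}
\end{align}
Eqs.~\eqref{volterra} and \eqref{firstorder} give $\partial_xJ={\cal O}(r^{-4})$ and $\partial_VJ={\cal O}(r^{-3})$ at fixed $V$.
Then Eq.~\eqref{mV} shows that the total mass $m(V,\infty)$ is constant and that
\begin{align}
\dot E=-\frac{3}{2Q^2}\dot J_{\rm H}^2,\qquad E(0)=E_0:=\frac{3\Gamma J_0^2}{2Q^2}=\frac{J_0^2}{r_+^3}.
\label{Edot}
\end{align}
In particular, $\int UJ^2dx\le2\Gamma J_0^2$, and the Cauchy-Schwarz inequality gives $\int U|J|dx\le2\Gamma|J_0|$.
From Eqs.~\eqref{torque} and \eqref{Edot}, we obtain
\begin{align}
|\dot Z|\le\Gamma,\qquad \int_0^\infty\dot Z^2dV\le\Gamma .
\label{Zbounds}
\end{align}

Therefore the Laplace transform $\hat Z(s)=\int_0^\infty e^{-sV}Z\,dV$ exists for ${\rm Re}\,s>0$, and Eq.~\eqref{memory} gives
\begin{align}
D(s)\hat Z(s)=1,\qquad D(s):=s+\Gamma+\hat N(s).
\label{D}
\end{align}
This shows that $D$ has no zero in ${\rm Re}\,s>0$.
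The function $\hat N$ is continuous on ${\rm Re}\,s\ge0$, and in Appendix~\ref{app:kernel} we show that $\hat N={\cal O}(|s|^{-1})$ there and that
\begin{align}
\omega^2\le|D(i\omega)|^2\le\omega^2+\Gamma^2(1+\epsilon)^2
\label{Dbounds}
\end{align}
for real $\omega$. Since also $D(0)=\Gamma(1+\epsilon)>0$, we have $|D(s)|\ge c\,(\Gamma+|s|)$ on ${\rm Re}\,s\ge0$ for some $c>0$.
By the Plancherel theorem, the $L^2$ norm of $e^{-sV}Z$ stays bounded as $s\to+0$, so $Z$ is square integrable.
As $\dot Z$ is also square integrable, $Z$ is bounded and tends to zero.
Since $S$ is absolutely integrable, Eq.~\eqref{duhamel} and the dominated convergence theorem give
\begin{align}
\lim_{V\to\infty}J_{\rm H}(V)=0
\end{align}
for all data~\eqref{data} and all $0<q<1$.

\subsection{Accuracy of the adiabatic approximation}

Eq.~\eqref{memory} can be written as $Z=e^{-\Gamma V}-(e^{-\Gamma V}*N)*Z$,
and the positive kernel $e^{-\Gamma V}*N$ has integral $\epsilon$.
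For $\epsilon<1$, it follows that $\sup|Z|\le1/(1-\epsilon)$, that $Z$ is absolutely integrable, and that
\begin{align}
\sup_{V\ge0}\left|Z(V)-e^{-\Gamma V}\right|\le\frac{\epsilon}{1-\epsilon}=\frac{13}{9}q+{\cal O}(q^2).
\label{adiabatic}
\end{align}
Thus, for weak fields, the linear decrease found in Ref.~\cite{KHNT} is the beginning of an exponential decay,
up to an error that is small compared with $J_0$ at all times.
The mean spin-down time is
\begin{align}
\int_0^\infty Z\,dV=\frac{1}{D(0)}=\frac{1}{\Gamma(1+\epsilon)}=\frac{3r_+^3}{2Q^2}\left[1-\frac{13}{9}q+{\cal O}(q^2)\right].
\end{align}

\subsection{Reversal of the spin}
\label{sec:reversal}

Delayed damping is known to produce oscillations~\cite{GL}.
Here it forces a change of sign however weak the field is, because the kernel has a power-law tail.

To bound the tail, let $x_*$ be the point $r=2^{1/3}r_+$, so that $\int_{-\infty}^{x_*}U=\Gamma$.
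We restrict the integral in $N_1$ to $x_0<x_*$ and $x_1>x_*+\tau/2$.
Because $dr/dx<1$, the radius at $x_*+\tau/2$ is less than $(\tau+3r_+)/2$. Then Eq.~\eqref{Gamma} gives
\begin{align}
N(\tau)\ge N_1(\tau)\ge\frac{4\Gamma^2r_+^3}{(\tau+3r_+)^3}.
\label{Nlower}
\end{align}

Let $J_0>0$ and $j\ge0$, and suppose that $J_{\rm H}\ge0$ on $0\le V\le V_1$ with $V_1>1/\Gamma$.
Then $I:=\int_0^{1/\Gamma}J_{\rm H}dV$ is positive.
On this interval, $N*J_{\rm H}\ge0$ and $S\ge0$, and for $V\ge1/\Gamma$ we have
$N*J_{\rm H}\ge4\Gamma^2r_+^3I/(V_1+3r_+)^3$.
Integrating $d(e^{\Gamma V}J_{\rm H})/dV=-e^{\Gamma V}(N*J_{\rm H}+S)$, we obtain
\begin{align}
0\le e^{\Gamma V_1}J_{\rm H}(V_1)\le J_0-\frac{4\Gamma Ir_+^3}{(V_1+3r_+)^3}\left(e^{\Gamma V_1}-e\right).
\label{contradiction}
\end{align}
The right-hand side is negative for large $V_1$.
Thus, {\it for every $0<q<1$ and all data with $J_0>0$ and $j\ge0$, the angular momentum of the black hole becomes negative at a finite time.}
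This includes the untwisted data and the steady outflow~\eqref{KHNTsol}.
No adiabatic law of the form $\dot J_{\rm H}\propto-J_{\rm H}$ has this property, whatever its coefficient.

For the untwisted data, we can be more explicit.
Eq.~\eqref{Zbounds} gives $Z\ge1-\Gamma V$, and hence $I\ge J_0/(2\Gamma)$.
The reversal therefore occurs before any $V_1$ that satisfies
\begin{align}
e^{\Gamma V_1}>e+\frac12\left(3+\frac{V_1}{r_+}\right)^3 .
\end{align}
We can take $V_1=[3+o(1)]\,\Gamma^{-1}\ln(1/q)$ for $q\to0$, and $V_1=11r_+$ for $q$ close to $1$.

For weak fields, the reversed spin is small by Eq.~\eqref{adiabatic}.
For strong fields, let $Z_\pm:=\max(\pm Z,0)$.
Taking $s\to+0$ in $\hat Z_-=\hat Z_+-1/D$ and using $Z\ge1-\Gamma V$, we obtain
\begin{align}
\int_0^\infty Z_-\,dV\ge\frac1\Gamma\left(\frac12-\frac{1}{1+\epsilon}\right).
\end{align}
By Eq.~\eqref{epslimits}, the bracket tends to $1/2$ for $q\to1$.
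The time integral of the reversed spin is then at least of the same order as the integral $1/\Gamma$ of the whole exponential decay.

\section{Black Hole Mechanics}
\label{sec:mechanics}

\subsection{Apparent horizon}

If we omit the $\ell=2$ terms in Eq.~\eqref{metric}, the surfaces of constant $V$ and $r$ are round spheres of area $4\pi r^2$.
Their null normals are $l^a(\partial_a-W_a\partial_\Phi)$ with $\bar g_{ab}l^al^b=0$, and the expansions are $2l^a\partial_ar/r$.
The apparent horizon is therefore at $1-2m/r+Q^2/r^2=0$, {\it i.e.,} at $r=r_++[m(V,r_+)-M]/(\kappa r_+)$.
The $\ell=2$ terms change its position and area element by multiples of $Y_{2,0}$, which integrate to zero, as in Ref.~\cite{KHNT}.
Its angular momentum is $J_{\rm H}+{\cal O}(\alpha^3)$, and its area is
\begin{align}
A=4\pi r_+^2+\frac{8\pi}{\kappa}\left[m(V,r_+)-M\right].
\end{align}
From Eq.~\eqref{mV}, we obtain
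\begin{align}
\frac{\kappa}{8\pi}\dot A=\frac{3}{2Q^2}\dot J_{\rm H}^2\ge0 .
\label{area}
\end{align}

\subsection{The first law}

We define $\Omega_{\rm H}:=\Omega(V,r_+)$, which compares the horizon with infinity along the ingoing light cone.
The angular velocity of the field lines is $\Omega_{\rm F}:=-\partial_V\chi$.
At $r=r_+$, Eq.~\eqref{reconstruct} gives
\begin{align}
\Omega_{\rm F}|_{r=r_+}=\frac12\Omega_{\rm H},\qquad \dot J_{\rm H}=-\frac{Q^2}{3}\Omega_{\rm H}.
\label{half}
\end{align}
Using Eqs.~\eqref{TaPhi} and \eqref{Tab}, the outgoing Poynting flux associated with $\partial_V$ is
\begin{align}
L:=-\oint T^r{}_\mu(\partial_V)^\mu\,r^2\sin\theta\,d\theta d\Phi=-\frac{2Q^2}{3}B^r\partial_V\chi=\frac{3}{2Q^2}(\partial_VJ)^2 .
\end{align}
Denoting its value at the horizon by $L_{\rm H}$, we find from Eqs.~\eqref{area} and \eqref{half}
\begin{align}
L_{\rm H}=\frac{Q^2\Omega_{\rm H}^2}{6}=\frac{\kappa}{8\pi}\dot A,\qquad
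\frac{\kappa}{8\pi}\dot A+\Omega_{\rm H}\dot J_{\rm H}=-L_{\rm H}.
\label{firstlaw}
\end{align}
For the solution~\eqref{KHNTsol}, these give $L_{\rm H}=\pi\alpha^2\beta/24$ and $\dot A=4\pi^2M\alpha^2\beta/3$, in agreement with Ref.~\cite{KHNT}.

Thus, the impedance matching and the equal sharing at the horizon, which appear in the quasi-stationary treatment~\cite{Wang,RS},
hold at all times and for any flux.
What fails is the assumption that $\Omega_{\rm H}$ is fixed by the instantaneous parameters of the black hole.
Indeed, Eqs.~\eqref{memory} and \eqref{half} give
\begin{align}
\Omega_{\rm H}=\frac{2}{r_+^3}\left[J_{\rm H}+\frac{N*J_{\rm H}+S}{\Gamma}\right].
\end{align}
If the second term is neglected, the first law in Eq.~\eqref{firstlaw} states that $m(V,r_+)+J_{\rm H}^2/r_+^3$ decreases at the rate $L_{\rm H}$.
For weak fields, this quantity plays the role of the time-dependent Kerr mass of Ref.~\cite{KHNT}.

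\subsection{The energy received at infinity}

We now consider the untwisted data.
The energy $E_0$ in Eq.~\eqref{Edot} is the total mass minus the mass of a static black hole with the same flux and initial area.
It is therefore the rotational energy available for extraction.

By Eq.~\eqref{Edot}, $m(V,r_+)$ increases to a limit $M_{\rm f}$.
In Appendix~\ref{app:local}, we show that $m(V,R)\to M_{\rm f}$ for every fixed radius $R$, so no energy remains in the magnetosphere.
The energy received at infinity is then
\begin{align}
E_\infty:=-\lim_{R\to\infty}\int_0^\infty\partial_Vm(V,R)\,dV=m(0,\infty)-M_{\rm f}=E_0-\int_0^\infty L_{\rm H}\,dV .
\label{Einf}
\end{align}
We define the efficiency $\eta:=E_\infty/E_0$ and the function ${\cal T}(s):=s/D(s)$.
The Laplace transform of $\dot Z$ is ${\cal T}-1$, and the Plancherel theorem gives
\begin{align}
1-\eta=\frac1\Gamma\int_0^\infty\dot Z^2dV=\frac{1}{2\pi\Gamma}\int_{-\infty}^\infty|1-{\cal T}(i\omega)|^2d\omega .
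\end{align}
The function $1-{\cal T}-\Gamma/(s+\Gamma)=s\hat N/[(s+\Gamma)D]$ is analytic in the right half-plane, continuous up to its boundary, and ${\cal O}(|s|^{-2})$.
Its integral along the imaginary axis vanishes, so that $\int{\rm Re}(1-{\cal T})d\omega=\pi\Gamma$.
Using $|1-{\cal T}|^2=2\,{\rm Re}(1-{\cal T})-(1-|{\cal T}|^2)$, we obtain
\begin{align}
\eta=\frac{1}{2\pi\Gamma}\int_{-\infty}^\infty\left(1-|{\cal T}(i\omega)|^2\right)d\omega .
\label{eta}
\end{align}
The integrand is the reflection probability of the barrier $U$ (see Appendix~\ref{app:kernel}).
It is nonnegative by Eq.~\eqref{Dbounds} and equals $1$ at $\omega=0$, so $\eta>0$.

To estimate Eq.~\eqref{eta}, we introduce
\begin{align}
h(s):=\ln\frac{D(s)}{s+\Gamma}=\ln\left(1+\frac{\hat N(s)}{s+\Gamma}\right).
\end{align}
Since $D$ has no zero on ${\rm Re}\,s\ge0$, the branch that vanishes at infinity is analytic in the right half-plane,
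continuous up to its boundary, real for $s>0$, and ${\cal O}(|s|^{-2})$.
The Cauchy theorem and the Poisson formula give
\begin{align}
\int_{-\infty}^\infty{\rm Re}\,h(i\omega)\,d\omega=0,\qquad
\int_{-\infty}^\infty\frac{\Gamma\,{\rm Re}\,h(i\omega)}{\omega^2+\Gamma^2}\,d\omega=\pi h(\Gamma).
\label{sumrules}
\end{align}
The first relation is a form of the first trace formula of Zakharov and Faddeev~\cite{ZF}.

For the upper bound, we write $|{\cal T}|^2=\omega^2e^{-2{\rm Re}\,h}/(\omega^2+\Gamma^2)$ and use $e^{-z}\ge1-z$. Then
\begin{align}
1-|{\cal T}|^2\le\frac{\Gamma^2}{\omega^2+\Gamma^2}+2\left(1-\frac{\Gamma^2}{\omega^2+\Gamma^2}\right){\rm Re}\,h .
\end{align}
By Eq.~\eqref{sumrules}, the integral of the right-hand side is $\pi\Gamma-2\pi\Gamma h(\Gamma)$.

For the lower bound, let $\Delta:=\omega^2+\Gamma^2(1+\epsilon)^2$. From Eq.~\eqref{Dbounds} and $1-z\le-\ln z$, we have
\begin{align}
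|{\cal T}|^2-\frac{\omega^2}{\Delta}=|{\cal T}|^2\left(1-\frac{|D|^2}{\Delta}\right)
\le\ln\frac{\Delta}{|D|^2}=\ln\frac{\Delta}{\omega^2+\Gamma^2}-2\,{\rm Re}\,h .
\end{align}
The integral of the right-hand side is $2\pi\Gamma\epsilon$, while that of $1-\omega^2/\Delta$ is $\pi\Gamma(1+\epsilon)$.
Hence the integral in Eq.~\eqref{eta} is at least $\pi\Gamma(1-\epsilon)$.

To summarize, for every $0<q<1$,
\begin{align}
\frac{1-\epsilon}{2}\le\eta\le\frac12-\ln\left(1+\frac{\hat N(\Gamma)}{2\Gamma}\right)<\frac12 ,
\label{etabound}
\end{align}
where the last inequality follows from Eq.~\eqref{Nlower}.

The two bounds agree to first order in $q$.
Indeed, $\hat k_z(s)=(1-e^{-2sz})/(2s)\ge z-sz^2$ for $s>0$, so that
\begin{align}
\epsilon\ge\frac{\hat N(\Gamma)}{\Gamma}\ge\epsilon_1-\frac12\int_{y<x}(x-y)^2U(x)U(y)\,dxdy .
\end{align}
The last integral is ${\cal O}(q^2)$, because the moments of $U/q$ up to the second are bounded uniformly for $q\le1/2$ at fixed $r_+$.
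With Eqs.~\eqref{eps1} and \eqref{epslimits}, we obtain
\begin{align}
\eta=\frac12-\frac{13}{18}q+{\cal O}(q^2).
\label{etaweak}
\end{align}
Thus, the slow-rotation Blandford-Znajek efficiency $1/2$ is the supremum of $\eta$, and it is not attained at any nonzero flux.

This also answers, for these data and at this order in the spin, the question left open in Ref.~\cite{RS}.
From Eq.~\eqref{Einf},
\begin{align}
\int_0^\infty L_{\rm H}\,dV-E_\infty=(1-2\eta)E_0>0,
\end{align}
so the integrated Poynting flux at the horizon always exceeds the energy received at infinity.
Nothing is stored or dissipated outside the black hole.
The difference arises because $\partial_V$ is not a Killing vector at ${\cal O}(\alpha)$,
so the electromagnetic energy is not separately conserved at ${\cal O}(\alpha^2)$.

\section{Summary and discussion}
\label{sec:summary}

We solved the monopole and dipole backreaction of the Blandford-Znajek process through second order in the spin,
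for any subextremal flux and for the whole duration of the spin-down.
The solution is determined by the Komar angular momentum, which obeys the wave equation~\eqref{master}.
The results of Ref.~\cite{KHNT} follow from the first iteration of this equation.

The angular momentum of the black hole obeys the law~\eqref{memory}, which contains a memory term.
It always tends to zero, and it changes sign on the way if the initial magnetosphere is not counter-rotating.
The relation $\Omega_{\rm F}=\Omega_{\rm H}/2$ and the first law hold on the horizon without an adiabatic assumption.
For the untwisted data, the fraction of the rotational energy that reaches infinity is given by Eq.~\eqref{eta},
and it is strictly less than $1/2$.

Our statements concern the coefficients of the expansion in $\alpha$ at fixed $q$.
We have not estimated the higher orders in $\alpha$, which require a separate treatment of the region
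around and beyond the light cylinder already for test fields~\cite{Armas}.
In particular, we make no claim about rapidly rotating black holes.
For the split monopole, we have also neglected reconnection in the current sheet.
In astrophysical situations $q$ is small, {\it e.g.,} about $10^{-4}$ for a field of $10^{16}\,$G on a black hole of $10M_\odot$.
There, the main use of Eqs.~\eqref{adiabatic} and \eqref{etaweak} is to bound the error of the adiabatic approximation.
Extending the analysis to the $\ell=2$ modes and to finite spin is left for future work.

\appendix

\section{The Einstein equations}
\label{app:einstein}

We first omit the $\ell=2$ terms in Eqs.~\eqref{metric} and \eqref{field}.
We use the basis $(dx^a,d\theta,e^{\hat\Phi})$ with $e^{\hat\Phi}=d\Phi+W$, in which $F=Q\sin\theta\,d\theta\wedge(e^{\hat\Phi}+B)$.
Let $X=r^2\sin^2\theta$ and $H^2=H_{ab}H^{ab}$, and let a bar denote the curvature of the four-dimensional spherically symmetric metric with $W=0$.
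The standard Kaluza-Klein reduction along $\partial_\Phi$ gives
\begin{align}
R_{ab}=\bar R_{ab}-\frac X2H_{ac}H_b{}^c,\qquad
R_{\hat\Phi\hat\Phi}=\bar R_{\Phi\Phi}+\frac{X^2}{4}H^2,\qquad
R_{a\hat\Phi}=\frac{\sin^2\theta}{2r^2}\bar\nabla^b(r^4H_{ab}),
\end{align}
and $R=\bar R-XH^2/4$. The other components do not depend on $W$.
The nonzero components of the energy-momentum tensor are
\begin{align}
8\pi T_{a\hat\Phi}&=\frac{2Q^2\sin^2\theta}{r^2}B_a,
\label{TaPhi}
\\
8\pi T_{ab}&=-\frac{Q^2}{r^4}\bar g_{ab}+\frac{2Q^2\sin^2\theta}{r^2}\left(B_aB_b-\frac12\bar g_{ab}B^2\right),
\label{Tab}
\\
8\pi T^\theta{}_\theta&=\frac{Q^2}{r^4}+\frac{Q^2\sin^2\theta}{r^2}B^2,\qquad
8\pi T^{\hat\Phi}{}_{\hat\Phi}=\frac{Q^2}{r^4}-\frac{Q^2\sin^2\theta}{r^2}B^2,
\end{align}
with $B^2=B_aB^a$.
Only the $(a,\hat\Phi)$ components contain terms of ${\cal O}(\alpha)$, and they give Eq.~\eqref{proca}.

Once Eq.~\eqref{proca} holds, $G_{\mu\nu}-8\pi T_{\mu\nu}$ is ${\cal O}(\alpha^2)$,
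and its leading components are the same in this basis and in the coordinate basis.
Its $\ell=0$ part consists of the spherical averages of the $(a,b)$ components and of the angular trace.
The omitted $\ell=2$ terms enter linearly at this order and do not contribute to these averages.
From Eqs.~\eqref{komar} and \eqref{Bcomp}, we have
\begin{align}
H_{ac}H_b{}^c=-\frac{36J^2}{r^8}\bar g_{ab},\qquad
B_aB_b-\frac12\bar g_{ab}B^2=\frac{9}{4Q^4}\left[\partial_aJ\partial_bJ-\frac12\bar g_{ab}(\partial J)^2\right].
\end{align}
Since the average of $\sin^2\theta$ is $2/3$, the $\ell=0$ equations become
\begin{align}
\bar G_{ab}+\frac{Q^2}{r^4}\bar g_{ab}=\frac{2t_{ab}}{r^2},\qquad
\bar G^\theta{}_\theta-\frac{Q^2}{r^4}=\frac{12J^2}{r^6},
\label{averaged}
\end{align}
with
\begin{align}
t_{ab}=\frac{3}{2Q^2}\left[\partial_aJ\partial_bJ-\frac12\bar g_{ab}(\partial J)^2\right]-\frac{3J^2}{r^4}\bar g_{ab}.
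\end{align}
For the metric~\eqref{metric2},
\begin{align}
\bar G^V{}_V+\frac{Q^2}{r^4}=-\frac{2\partial_rm}{r^2},\qquad
\bar G^r{}_V=\frac{2\partial_Vm}{r^2},\qquad
\bar G_{rr}=\frac{2\partial_r\lambda}{r}.
\end{align}
Hence the first of Eqs.~\eqref{averaged} is equivalent to Eqs.~\eqref{mr}--\eqref{lambda}.
The master equation, $\bar\nabla^a\bar\nabla_aJ=4Q^2J/r^4$, implies $\bar\nabla^at_{ab}=12J^2r^{-5}\partial_br$.
The second of Eqs.~\eqref{averaged} then follows from the Bianchi identity
$\bar\nabla^a(r^2\bar G_{ab})=2r\,\bar G^\theta{}_\theta\,\partial_br$.

\section{Properties of the memory kernel}
\label{app:kernel}

\subsection{Integrability}

We measure lengths in units of $r_+$ and write $x^\pm=\max(\pm x,0)$.
For $y<x$, we have $x-y\le(1+x^+)(1+y^-)$. Hence, for any function $g\ge0$,
\begin{align}
\int_{x_0<\cdots<x_n}g(x_0)\prod_{i=1}^n(x_i-x_{i-1})\prod_{i=0}^nU(x_i)\,dx_i
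\le\frac{C^n}{n!}\int g\,(1+x^-)\,U\,dx,
\end{align}
where $C=\int(1+|x|)U\,dx<\infty$.
Since $\int k_zd\tau=z$, the choice $g=1$ shows that $N$ is integrable.
For $S$, we choose $g(x)=\int_0^\infty|j(x-V/2)|dV$.
Since $|j|\le{\rm const.}\times(r-r_+)$, we have $g\le{\rm const.}\times(1+x^+)^2$.
The right-hand side is then finite because $U={\cal O}(x^{-4})$, so $S$ is absolutely integrable.

\subsection{The Laplace transform}

For ${\rm Re}\,s\ge0$, we have $|\hat k_z(s)|\le\min(z,|s|^{-1})$.
The second bound and Eq.~\eqref{Nn} give $|\hat N_n|\le(2\Gamma)^{n+1}/[2(n+1)!\,|s|^n]$, so that $\hat N={\cal O}(|s|^{-1})$.

Let $\varphi_s$ be the iterative solution of
\begin{align}
\varphi_s(x)=1+\int_{-\infty}^x\hat k_{x-y}(s)\,U(y)\varphi_s(y)\,dy .
\label{jost}
\end{align}
This is the usual construction of the Jost solution~\cite{DT}.
Comparing the series term by term, we have
\begin{align}
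|\varphi_s|\le\varphi_0,\qquad
\frac12\int U\varphi_s\,dx=\Gamma+\hat N(s),\qquad
\frac12\int U\varphi_0\,dx=\Gamma(1+\epsilon).
\label{jostprop}
\end{align}
For $s=i\omega\neq0$, the function $\psi=e^{i\omega x}\varphi_{i\omega}$ satisfies $\psi''=(U-\omega^2)\psi$.
By Eq.~\eqref{jost}, it behaves as $e^{i\omega x}$ for $x\to-\infty$, and as
\begin{align}
\psi\simeq\frac{D(i\omega)e^{i\omega x}-b\,e^{-i\omega x}}{i\omega},\qquad
b:=\frac12\int e^{2i\omega y}\,U\varphi_{i\omega}\,dy,
\end{align}
for $x\to\infty$. Thus, ${\cal T}=i\omega/D$ is the transmission amplitude.
The constancy of ${\rm Im}(\psi^*\psi')$ gives $|D|^2=\omega^2+|b|^2$, and Eq.~\eqref{jostprop} gives $|b|\le\Gamma(1+\epsilon)$.
This proves Eq.~\eqref{Dbounds}.

\subsection{An upper bound on $\epsilon$}

Let $\mu(y):=\int_y^\infty(x-y)U(x)dx$, so that $\int U\mu\,dy=2\Gamma\epsilon_1$.
Multiplying Eq.~\eqref{jost} at $s=0$ by $U$ and integrating, we obtain $2\Gamma\epsilon=\int U\varphi_0\mu\,dy$.
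The function $\varphi_0$ is increasing and $\mu$ is decreasing.
Chebyshev's integral inequality for the probability measure $Udy/(2\Gamma)$ therefore gives $\epsilon\le(1+\epsilon)\epsilon_1$.
For $\epsilon_1<1$, this is $\epsilon\le\epsilon_1/(1-\epsilon_1)$.

\section{Decay of the energy in the magnetosphere}
\label{app:local}

We consider the untwisted data, and denote by $\|\cdot\|$ the $L^2$ norm in $V\ge0$.
At each $x$, $J=\sum_n{\cal K}^nJ_{\rm H}$ is the convolution of $J_{\rm H}$ with a positive measure of total mass $\varphi_0(x)$.
Hence $\|J(\cdot,x)\|\le\varphi_0(x)\|J_{\rm H}\|$, where $\|J_{\rm H}\|<\infty$ by Sec.~\ref{sec:final}.
Differentiating Eq.~\eqref{volterra}, we also have
\begin{align}
\|\partial_xJ(\cdot,x)\|\le\|J_{\rm H}\|\int_{-\infty}^xU\varphi_0\,dy=\varphi_0'(x)\|J_{\rm H}\|.
\end{align}
Therefore the nonnegative function $E_R(V):=m(V,R)-m(V,r_+)$ satisfies
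\begin{align}
\int_0^\infty E_R\,dV\le\frac{3\|J_{\rm H}\|^2}{4Q^2}\int_{-\infty}^{x(R)}\left(\varphi_0'^2+U\varphi_0^2\right)dx<\infty .
\end{align}
On the other hand, Eqs.~\eqref{mV} and \eqref{firstorder} and the bound $\int U|J|dx\le2\Gamma|J_0|$ give
\begin{align}
\dot E_R\le\partial_Vm(V,R)=\frac{3}{8Q^2}\left[(2\partial_VJ+\partial_xJ)^2-(\partial_xJ)^2\right]\le\frac{3\Gamma^2J_0^2}{2Q^2}.
\end{align}
A nonnegative integrable function whose derivative is bounded above tends to zero.
Thus, $E_R\to0$ and $m(V,R)\to M_{\rm f}$ for $V\to\infty$.

\end{document}
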